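\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gl}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Twisted convolution algebras and string topology]{Twisted convolution algebras and string topology without formality}
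\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berglund and B\"orjeson modeled the Hochschild cochains on $C_*(\Omega M)$ by a twisted convolution $A_\infty$-algebra on $\Hom(H_*M,H_*\Omega M)$, for $M$ formal or coformal. We remove this hypothesis. For an $r$-connected closed manifold of dimension less than $rp$, we show that the same data also determine the BV-operator of string topology in characteristic $p$. For $2$-connected manifolds and odd $p$ we find the exact threshold: the cochain algebra determines the BV-algebra in dimensions up to $2p$, but not in dimension $2p+1$.
\end{abstract}

\maketitle

\section{Introduction}
Chas and Sullivan \cite{CS} showed that the shifted free loop space homology $H_{*+d}(LM)$ of a closed oriented $d$-manifold is a Batalin--Vilkovisky (BV) algebra. It can be identified with the Hochschild cohomology of $C_*(\Omega M)$ \cite{Ma}, but the Hochschild complex is too large to compute with. Berglund and B\"orjeson replaced it by a twisted convolution algebra on $\Hom(H_*M,H_*\Omega M)$, first for simply connected spaces that are both formal and coformal \cite{BB17}, and then for those that are formal or coformal \cite[Theorem 1.2]{BB20}. Their hypothesis ensures that one of $H_*M$ and $H_*\Omega M$ carries no higher operations.

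In this paper we let both sides carry higher operations, and the hypothesis disappears. Throughout, manifolds are smooth and connected.

\begin{theorem}\label{thm:A}
Let $M$ be a simply connected space and $\kk$ a field. Equip $H_*(M;\kk)$ and $H_*(\Omega M;\kk)$ with minimal $A_\infty$-structures modeling $C_*(M;\kk)$ and $C_*(\Omega M;\kk)$. There is a twisting morphism $\kappa\colon H_*(M;\kk)\to H_*(\Omega M;\kk)$ such that
\[\Hom^\kappa\big(H_*(M;\kk),H_*(\Omega M;\kk)\big)\]
is quasi-isomorphic, as an $A_\infty$-algebra, to the Hochschild cochains on $C_*(\Omega M;\kk)$. If $M$ is a closed $d$-manifold, the homology of this $A_\infty$-algebra is the Chas--Sullivan algebra $H_{*+d}(LM;\kk)$.
\end{theorem}

The convolution structure is given by universal formulas in the two $A_\infty$-structures, and it is the one of \cite{BB20} when either side is strict. Theorem \ref{thm:spaces} extends the result to all path connected spaces and all commutative rings. There $H_*(M)$ must in general be replaced by a larger coalgebra, of finite rank if $M$ is a finite complex.

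One would like the same data to give the whole BV-algebra, which is not treated in \cite{BB20}. They do so in a range of dimensions, again with no formality assumption. Write $\cB$ for Connes' operator.

\begin{theorem}\label{thm:B}
Let $M$ be an $r$-connected closed $d$-manifold, $r\geq 1$, and let $\kk$ be a field of characteristic $p$. Assume that
\begin{equation}\tag{$*$}\label{eq:range}
p=0,\qquad\text{or}\qquad d<rp,\qquad\text{or}\qquad r=2,\ p\text{ is odd and } d=2p.
\end{equation}
\begin{enumerate}
\item The minimal $A_\infty$-coalgebra structure on $H_*(M;\kk)$ can be chosen so that the differential of the cobar construction $R=\Omega H_*(M;\kk)$ takes generators to Lie polynomials.
\item Make any such choice, and let $\omega=s^{-1}[M]\in R$. Then cap product with $\cB\omega$ is an isomorphism $D\colon HH^*(R)\to HH_{*+d}(R)$. With the operator $-D^{-1}\cB D$, the algebra
\[H_*\Hom^\kappa\big(H_*(M;\kk),H_*(\Omega M;\kk)\big)\cong HH^*(R)\]
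is isomorphic to $H_{*+d}(LM;\kk)$ as a BV-algebra.
\end{enumerate}
In particular, among such manifolds the BV-algebra depends only on the quasi-isomorphism type of the associative dg algebra $C_*(\Omega M;\kk)$, or equivalently of $C^*(M;\kk)$.
\end{theorem}

Without a bound on the dimension this fails at every prime. For $2$-connected manifolds and odd $p$, the bound $d\leq 2p$ is optimal.

\begin{theorem}\label{thm:C}
For every prime $p$ there are simply connected closed manifolds $M$ and $N$ of dimension $2p+1$, which are $2$-connected if $p$ is odd, such that $C_*(\Omega M;\ZZ)$ and $C_*(\Omega N;\ZZ)$ are quasi-isomorphic dg algebras, but the string topology BV-algebras of $M$ and $N$ over $\FF_p$ are not isomorphic.
\end{theorem}

We do not determine the exact threshold for $r\neq 2$. For instance, simply connected manifolds with $p\leq d\leq 2p$ remain open in general.

Twisted convolution models for Hochschild cochains in which one side is strict are due to Negron \cite{Ne}, Herscovich \cite{He} and Briggs--G\'elinas \cite{BG}, besides \cite{BB20}. Laplante-Anfossi and Mazuir \cite{LM} define a convolution $A_\infty$-algebra with neither side strict, using a diagonal of the associahedra. We use rectification and transfer instead, as Amorim \cite{Am} does for tensor products. Rivera and Takeda \cite{RT} model the loop product of any closed oriented manifold on the much larger coHochschild complex of a triangulation.

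In characteristic zero, Theorem \ref{thm:B} is essentially known, by F\'elix--Thomas \cite{FT} combined with Campos--Petersen--Robert-Nicoud--Wierstra \cite{CPRW}. Part (1) is a form of a theorem of Anick \cite{An}. What is new is part (2) in positive characteristic, where the main task is to locate the class of constant loops. Menichi \cite{Me} showed that the BV-algebra of $S^2$ over $\FF_2$ is not the one predicted by its cohomology ring (see also \cite{PT}), whereas the prediction is correct for simply connected compact Lie groups with exterior homology \cite{Mu}. Theorem \ref{thm:C} shows that no construction from the cochain algebra can be correct for all manifolds. As in \cite{BB20}, the passage from Hochschild cohomology to string topology is taken from Malm \cite{Ma}.

\section{Convolution $A_\infty$-algebras}
In this section $\kk$ is any commutative ring. Gradings are homological. We describe an $A_\infty$-algebra $E$ by operations $b_n\colon (sE)^{\otimes n}\to sE$ of degree $-1$. An \emph{augmented} $A_\infty$-algebra $U=\kk\oplus\bar U$ is obtained by adjoining a strict unit to an $A_\infty$-algebra $\bar U$, and likewise for morphisms.

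All $A_\infty$-coalgebras $C=\kk\oplus\bar C$ are coaugmented and \emph{connected}, meaning that $\bar C$ is $\kk$-free and concentrated in positive degrees. Such a structure is the same as its cobar construction
\[\Omega C=(TV,\delta),\qquad V=s^{-1}\bar C,\qquad \delta|_V=\textstyle\sum_{n\geq1}\delta_n,\quad \delta_n\colon V\to V^{\otimes n},\]
where each $\delta v$ is a finite sum. To include the counit, put $V^+=s^{-1}C=V\oplus\kk t$ with $|t|=-1$. Define a differential $\delta^+$ on $TV^+$ by $\delta^+t=-t^2$ and $\delta^+v=\delta v-[t,v]$.

\subsection{The case of one strict side}
Let $A$ be a dg algebra, and identify $s\Hom(C,A)$ with $\Hom(V^+,A)$. For $f_1,\dots,f_n\in\Hom(V^+,A)$, let $\langle f_1,\dots,f_n\rangle\colon TV^+\to A$ be the map that applies $f_1\otimes\dots\otimes f_n$ to words of length $n$ and multiplies the results, and is zero on other words. Let $\partial$ be the differential of $\Hom(TV^+,A)$, and put
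\begin{equation}\label{eq:conv}
b_n(f_1,\dots,f_n)=\big(\partial\langle f_1,\dots,f_n\rangle\big)\big|_{V^+}.
\end{equation}
Since $\delta^+$ and $d_A$ are derivations, $\langle-\rangle$ intertwines $\partial$ with the coderivation defined by the $b_n$. So the $A_\infty$-relations hold. This is the convolution structure of \cite[\S2.2]{BB20}, in bar notation.

If instead $C$ is a dg coalgebra and $U$ is an $A_\infty$-algebra, the operations of \cite{BB20} on $\Hom(C,sU)$ are
\begin{equation}\label{eq:conv2}
b_n\circ(f_1\otimes\dots\otimes f_n)\circ\Delta^{(n)},\qquad n\geq 2.
\end{equation}
The same formula makes $\Hom(C,-)$ functorial for $A_\infty$-morphisms. The two structures agree when both sides are strict.

\subsection{The general case}
Let $U$ be an augmented $A_\infty$-algebra. The dg algebra $\Omega BU$ is spanned by products $[x_1]\cdots[x_m]$ of non-empty words $x_j$ in $s\bar U$. Its differential is $d'+d''$, where $d'$ splits a word in two and $d''$ applies an operation of $U$ inside a word.

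Let $i\colon U\to\Omega BU$ and $\pi_0\colon\Omega BU\to U$ be the inclusion of, and the projection to, the part with at most one letter. Let $h_0$ merge the first two factors if $m\geq 2$ and $x_1$ is a single letter, and let it be zero otherwise. The part of $(\Omega BU,d')$ with $n\geq2$ letters is the tensor product of $(s\bar U)^{\otimes n}$ with $n-1$ contractible two-term complexes, one for each gap, and $h_0$ contracts the first of these. With the resulting sign on $h_0$, we have $1-i\pi_0=d'h_0+h_0d'$, and $h_0^2$, $h_0i$ and $\pi_0h_0$ vanish.

The operator $d''h_0$ lowers $m$, so the perturbation lemma applies. It gives a contraction $(i,\pi,h)$ of $\Omega BU$ onto $(U,d_U)$, with
\[\pi=\pi_0\sum_{j\geq0}(-d''h_0)^j,\qquad h=h_0\sum_{j\geq0}(-d''h_0)^j.\]
Here $i$ and $d_U$ are as stated because $d''$ preserves $\im i$. Note that
\begin{equation}\label{eq:side}
\im h\subseteq\im h_0\subseteq\ker\pi\cap\ker h.
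\end{equation}
Composition with $i,\pi,h$ is a contraction of $\Hom(V^+,\Omega BU)$ onto $\Hom(V^+,U)$, which we denote by the same letters.

\begin{definition}\label{def:conv}
The \emph{convolution $A_\infty$-algebra} $\Hom(C,U)$ is obtained by transferring the structure \eqref{eq:conv} on $\Hom(C,\Omega BU)$ along this contraction. Explicitly, $I_1=i$, and for $n\geq2$ its operations $b_n'$ are given by
\begin{equation}\label{eq:rec}
\lambda_n=\sum_{m\geq2}\ \sum_{n_1+\dots+n_m=n}b_m(I_{n_1}\otimes\dots\otimes I_{n_m}),\qquad b_n'=\pi\lambda_n,\qquad I_n=-h\lambda_n.
\end{equation}
\end{definition}

The homotopy transfer theorem \cite{GLS} also gives an $A_\infty$-morphism
\[\Pi\colon\Hom(C,\Omega BU)\to\Hom(C,U),\qquad \Pi_1=\pi,\]
whose components are finite sums of composites of the $b_m$ and $i,\pi,h$.

\begin{proposition}
If $U$ is a dg algebra, Definition \ref{def:conv} gives \eqref{eq:conv}. If $C$ is a dg coalgebra, it gives \eqref{eq:conv2}.
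\end{proposition}

\begin{proof}
If $U$ is a dg algebra, the counit $\varepsilon\colon\Omega BU\to U$ is a map of dg algebras with $\varepsilon i=1$ and $\varepsilon h_0=0$. By \eqref{eq:side}, the composite of the $A_\infty$-morphism $I=\{I_n\}$ with $\varepsilon$ is the identity. It is thus a strict morphism from the transferred structure to \eqref{eq:conv}.

Let $C$ be a dg coalgebra. The universal $A_\infty$-morphism $U\to\Omega BU$ has linear part $i$. Its higher components take values $\pm[u_1\cdots u_n]$, which lie in $\im h_0$. Applying $\Hom(C,-)$ gives an $A_\infty$-morphism $I'$ from \eqref{eq:conv2} to $\Hom(C,\Omega BU)$, with $I_1'=i$ and $\pi I_n'=hI_n'=0$ for $n\geq 2$. Apply $\pi$ and $h$ to the equation in arity $n$ saying that $I'$ is a morphism. The result is the recursion \eqref{eq:rec} for \eqref{eq:conv2} and $I'$. So the two structures coincide.
\end{proof}

\subsection{Twisting morphisms}
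Choose a homogeneous basis of $V$. Since $V$ is non-negatively graded, $\delta v$ involves only finitely many basis elements, all of degree less than $|v|$. By induction on degree we can assign integer weights $w(v)\geq1$ such that $w(v)$ exceeds the total weight of every word in $\delta v$. Put $w(t)=0$.

Let $W^m\subseteq\Hom(V^+,U)$ consist of the maps vanishing on basis elements of weight less than $m$. This filtration is complete. Since $\delta^+$ does not increase weight, the operations \eqref{eq:conv} send $W^{m_1}\otimes\dots\otimes W^{m_n}$ to $W^{m_1+\dots+m_n}$. Hence so do the operations $b_n'$ and the components of $\Pi$. All of these also preserve the submodule $\Hom(V,\bar U)\subseteq W^1$. From now on we write $b_n$ for $b_n'$.

\begin{definition}
A \emph{twisting morphism} $\tau\colon C\to U$ is a degree zero element of $\Hom(V,\bar U)$ with $\sum_n b_n(\tau,\dots,\tau)=0$. The \emph{twisted convolution algebra} $\Hom^\tau(C,U)$ has the operations
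\[b_n^\tau(f_1,\dots,f_n)=\sum_{j_0,\dots,j_n\geq0}b_{n+j_0+\dots+j_n}(\tau^{\otimes j_0},f_1,\tau^{\otimes j_1},\dots,f_n,\tau^{\otimes j_n}).\]
\end{definition}

These sums are finite when evaluated on an element of $V^+$. For a dg algebra $A$, twisting morphisms $C\to A$ are the same as maps of augmented dg algebras $\Omega C\to A$.

Let $\Phi$ be an $A_\infty$-morphism between convolution algebras that respects the filtrations and the submodules $\Hom(V,\bar U)$. As usual, $\Phi_*\tau=\sum_n\Phi_n(\tau,\dots,\tau)$ is a twisting morphism, and inserting $\tau$ in all possible ways gives an $A_\infty$-morphism $\Phi^\tau$ between the twisted algebras.

\begin{lemma}\label{lem:comp}
Let $\Phi\colon\Hom(C,U)\to\Hom(C,U')$ be such a morphism, and suppose that $\Phi_1$ is composition with a quasi-isomorphism $U\to U'$. Then $\Phi^\tau\colon\Hom^\tau(C,U)\to\Hom^{\Phi_*\tau}(C,U')$ is a quasi-isomorphism.
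\end{lemma}

\begin{proof}
Precomposition with $\delta_1$ raises the filtration, as does every term containing $\tau$ or $\Phi_*\tau$. So on $W^m/W^{m+1}$ the map $\Phi_1^\tau$ is a product of shifts of $U\to U'$. The claim follows by completeness.
\end{proof}

\section{Hochschild cohomology}
\subsection{Small models for Hochschild cochains}
Let $A$ be a non-negatively graded augmented dg algebra with $\bar A$ free over $\kk$. Its Hochschild cochain algebra is $C^*(A,A)=\Hom^\varepsilon(BA,A)$, where $\varepsilon\colon\Omega BA\to A$ is the counit.

\begin{theorem}\label{thm:hoch}
Let $\varphi\colon\Omega C\to A$ be a quasi-isomorphism of augmented dg algebras, and let $g\colon A\to U$ be a quasi-isomorphism of augmented $A_\infty$-algebras. Then there is a twisting morphism $\kappa\colon C\to U$ such that $\Hom^\kappa(C,U)$ and $C^*(A,A)$ are quasi-isomorphic $A_\infty$-algebras.
\end{theorem}

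\begin{proof}
Since $\varepsilon$ is a surjective quasi-isomorphism, induction on the degree of the generators gives a map $j\colon\Omega C\to\Omega BA$ with $\varepsilon j=\varphi$. Put $\psi=\Omega B(g)\circ j$ and $\kappa=\Pi_*\psi$. The map $\Omega B(g)$ is a quasi-isomorphism because $\Omega B(g)\,i=i\,g_1$. By Lemma \ref{lem:comp}, we have quasi-isomorphisms
\[\Hom^\varphi(C,A)\longleftarrow\Hom^j(C,\Omega BA)\longrightarrow\Hom^\psi(C,\Omega BU)\longrightarrow\Hom^\kappa(C,U).\]
It remains to compare $\Hom^\varphi(C,A)$ with $C^*(A,A)$.

Write $\Omega BA=TV'$, and extend $j$ to $j^+\colon TV^+\to TV'^+$ by $t\mapsto t$. This map commutes with the differentials. Hence
\[J_n(f_1,\dots,f_n)=\langle f_1,\dots,f_n\rangle\circ j^+|_{V^+}\]
defines an $A_\infty$-morphism $J\colon\Hom(BA,A)\to\Hom(C,A)$. It respects the filtrations if the weights on $V$ are chosen large enough, and $J_*\varepsilon=\varphi$. We claim that $J^\varepsilon$ is a quasi-isomorphism.

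The complex underlying $\Hom^\varphi(C,A)$ consists of the derivations $TV^+\to A$ along $\varphi$, where $\varphi(t)=0$. The linear part of $J^\varepsilon$ is precomposition with $j^+$. Evaluation at $t$ maps both complexes onto a shift of $A$, compatibly with this map. On the kernels we get the map $\Hom_{A^e}(-,A)$ induced by
\begin{equation}\label{eq:forms}
A\otimes V\otimes A\longrightarrow A\otimes V'\otimes A.
\end{equation}
Here, for $Q=\Omega C$, we identify the semifree bimodule $\Omega^1_Q=\ker(Q\otimes Q\to Q)$ with $Q\otimes V\otimes Q$, and $A\otimes V\otimes A=A^e\otimes_{Q^e}\Omega^1_Q$. The same applies to $V'$.

The map $\Omega^1_Q\to A\otimes V\otimes A$ is a quasi-isomorphism by semifreeness, and $\Omega^1_Q\to\Omega^1_A$ is one by the five lemma. Thus both sides of \eqref{eq:forms} are semifree resolutions of $\Omega^1_A$. So \eqref{eq:forms} is a homotopy equivalence, and the claim follows.
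\end{proof}

\subsection{Applications to spaces and manifolds}
Let $z\in HH_d(A)$ be a class such that cap product with $z$ is an isomorphism $D\colon HH^*(A)\to HH_{*+d}(A)$. We write $\BV(A,z)$ for the algebra $HH^*(A)$ with the operator $-D^{-1}\cB D$. Up to isomorphism, it is unchanged if $z$ is multiplied by a unit of $\kk$ or transported along a quasi-isomorphism. Let $c\colon M\to LM$ denote the inclusion of the constant loops.

\begin{theorem}[{Malm \cite[Theorem 1.1 and \S4]{Ma}}]\label{thm:malm}
Let $M$ be a closed $\kk$-oriented $d$-manifold and $A=C_*(\Omega M;\kk)$. There is a class $z\in HH_d(A)$ such that $D$, followed by Goodwillie's isomorphism $HH_*(A)\cong H_*(LM;\kk)$, is an isomorphism of BV-algebras $\BV(A,z)\cong H_{*+d}(LM;\kk)$.
\end{theorem}

Since this isomorphism preserves units, $z$ corresponds to $c_*[M]$. The next theorem contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:spaces}
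Let $M$ be a path connected space and $\kk$ a commutative ring. Suppose given quasi-isomorphisms $\Omega C\to C_*(\Omega M;\kk)\to U$ as in Theorem \ref{thm:hoch}. Then $\Hom^\kappa(C,U)$ is quasi-isomorphic to the Hochschild cochains on $C_*(\Omega M;\kk)$ for some twisting morphism $\kappa$. If $M$ is a closed $\kk$-oriented $d$-manifold, its homology algebra is $H_{*+d}(LM;\kk)$. One may take
\begin{enumerate}
\item $U=H_*(\Omega M;\kk)$, if this module is projective;
\item $C=H_*(M;\kk)$, if this module is free and $M$ is simply connected;
\item $C$ of finite rank, if $M$ is homotopy equivalent to a finite complex.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two assertions follow from Theorems \ref{thm:hoch} and \ref{thm:malm}. A bounded below complex of projectives with projective homology contracts onto its homology, so homotopy transfer gives (1). It also gives (2), when applied to the chains on a $1$-reduced simplicial model $X$ of $M$, since $\Omega C_*(X)\simeq C_*(\Omega M)$ by Adams' theorem.

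The equivalence $\Omega C_*(X)\simeq C_*(\Omega|X|)$ holds for every reduced simplicial set whose fundamental monoid is a group \cite{CHL}. For (3), start from any finite reduced model. To each non-degenerate edge attach, along the edge $12$, a copy of $\Delta^3$ with the edges $02$ and $13$ collapsed. This preserves the homotopy type and makes all edges invertible.
\end{proof}

\begin{remark}
Simple connectivity cannot be dropped from Theorem \ref{thm:A}. Let $M$ be the quotient of $S^3$ by the quaternion group, and $\kk=\QQ$. Then $\Hom(H_*M,H_*\Omega M)$ has dimension $8$ in degree $-3$ and vanishes in degrees $-2$ and $-4$. But $H_0(LM)$ has dimension $5$, so no differential gives the right homology.
\end{remark}

\section{The BV-operator}
In this section $\kk$ is a field of characteristic $p$, and $M$ satisfies \eqref{eq:range}. Put $q=p$ if $p>0$, and $q=d+1$ if $p=0$. Then $(q-1)!$ is invertible and $d\leq rq$.

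A \emph{Lie element} of $TV$ is a linear combination of iterated graded commutators of elements of $V$, including the elements of $V$ themselves. A derivation or algebra map is called \emph{Lie} if it takes $V$ to Lie elements. It then preserves Lie elements. For $\ell<q$, the Dynkin idempotent $e_\ell\in\kk[\Sigma_\ell]$ projects $V^{\otimes\ell}$ onto its Lie elements \cite{Re}.

\subsection{Hochschild chains on a tensor algebra}
For $R=(TV,\delta)$, let $\cC(R)$ be the quotient of the normalized Hochschild chain complex by the chains $a_0[a_1|\cdots|a_n]$ with $n\geq2$ and their boundaries. The quotient map is a natural quasi-isomorphism compatible with $\cB$, and
\[\cC(R)=R\oplus R\cdot\cB V,\]
where $a\cdot\cB v$ is the class of $a[v]$; see \cite{Vi} and \cite[\S3.1]{Lo}. The operator $\cB$ anticommutes with the differential, and it kills $R\cdot\cB V$ and all commutators.

Let $F^\ell\subseteq\cC(R)$ be the subcomplex spanned by expressions with at least $\ell$ letters from $V$. For $\ell\geq1$, the complex $F^\ell/F^{\ell+1}$ is the mapping cone of $1-\zeta$ on $V^{\otimes\ell}$, where $\zeta$ is the cyclic rotation and $V$ carries the differential $\delta_1$.

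\subsection{Natural operations}
A simplicial set is \emph{$r$-reduced} if it has only one simplex in each dimension $\leq r$. For $1$-reduced $X$, let $\bar C(X)$ be the reduced normalized chain complex, and write $\Omega C_*(X)=(TV,\delta)$ with $V=s^{-1}\bar C(X)$. If $G$ is a functor from $1$-reduced simplicial sets to chain complexes, let $\Nat(G)$ be the complex of natural graded maps $V\to G$.

The next lemma is a $1$-reduced version of the acyclicity of the Eilenberg--Zilber operad \cite{HS}.

\begin{lemma}\label{lem:nat}
The functor $\Nat$ is exact and preserves objectwise quasi-isomorphisms, and $\Nat(\kk)=0$. For $\ell\geq 1$, the homology of $\Nat(V^{\otimes\ell})$ is one-dimensional and lies in degree $1-\ell$.
\end{lemma}

\begin{proof}
The functor $X\mapsto X_n$ is represented by $D^n=\Delta^n/\mathrm{sk}_1\Delta^n$. By Yoneda's lemma, natural maps from normalized $n$-chains to $G$ form the conormalization $N^nG(D^\bullet)$, a natural direct summand of $G(D^n)$. So $\Nat(G)$ is, up to a shift, the product total complex of the $N^nG(D^\bullet)$ for $n\geq2$. This gives the first sentence.

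The space $D^n$ is equivalent to a wedge of $\binom n2$ two-spheres. So the projection from $\bar C(D^n)$ to $Z^n=H_2(D^n)$, placed in degree $2$, is a quasi-isomorphism. The Dold--Kan correspondence gives $\dim Z^n=\sum_m\binom nm\dim N^mZ^\bullet$. Hence $N^*Z^\bullet$ is $\kk$, concentrated in degree $2$.

By the Eilenberg--Zilber theorem, $N^*((Z^\bullet)^{\otimes\ell})$ has cohomology $\kk$, concentrated in degree $2\ell$. Therefore the complex of natural maps $\bar C\to\bar C^{\otimes\ell}$ has homology $\kk$, concentrated in degree $0$. Desuspending gives the result.
\end{proof}

We use this to prove a natural form of Anick's theorem \cite{An}.

\begin{lemma}\label{lem:lie}
After conjugating $\delta$ by a natural automorphism of $TV$ with identity linear part, $\delta_\ell(V)$ consists of Lie elements for all $\ell<q$.
\end{lemma}

\begin{proof}
Let $2\leq\ell<q$, and suppose that the claim holds for smaller lengths. The equation $\delta^2=0$ gives
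\[\delta_1\delta_\ell+\delta_\ell\delta_1=-\sum_{2\leq m<\ell}\delta_m\delta_{\ell+1-m}\]
on $V$, and the right hand side takes Lie values. So $(1-e_\ell)\delta_\ell$ is a cycle of degree $-1$ in $\Nat(V^{\otimes\ell})$.

For $\ell>2$ this cycle is a boundary, by Lemma \ref{lem:nat}. For $\ell=2$, the map $\delta_2$ induces the reduced coproduct on homology, which is non-zero for $S^2\times S^2$. So classes in the one-dimensional space $H_{-1}\Nat(V^{\otimes2})$ are detected by their effect on homology. The map $(1-e_2)\delta_2$ induces zero there, because the coproduct on homology is cocommutative. It is therefore again a boundary.

Write $(1-e_\ell)\delta_\ell=\delta_1\psi-\psi\delta_1$. The algebra map $v\mapsto v+\psi(v)$ is invertible, since $V$ is positively graded. Conjugation by it leaves $\delta_m$ unchanged for $m<\ell$ and replaces $\delta_\ell$ by $e_\ell\delta_\ell$.
\end{proof}

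From now on, $R(X)$ denotes $TV$ with this conjugated differential. It is naturally isomorphic to $\Omega C_*(X)$.

\subsection{The class of constant loops}
There is a natural quasi-isomorphism from $\Omega C_*(X)$ to the chains on the Kan loop group of $X$ \cite{HT}. Goodwillie's isomorphism is induced by a natural zigzag of chain maps, through the cyclic bar construction of this group \cite{Go}. So $\cC(R(X))$ and $C_*(L|X|)$ are joined by a natural zigzag of quasi-isomorphisms.

By Lemma \ref{lem:nat}, the map $\bar C(X)\to C_*(L|X|)$ induced by $c$ corresponds to a cycle $\sigma\in\Nat(\cC(R))$ of degree $1$. For a cycle $v\in V$, the element $\sigma(v)$ represents $c_*[sv]$.

\begin{proposition}\label{prop:const}
There is a scalar $\lambda\neq0$ with the following property. If $X$ is $r$-reduced, \eqref{eq:range} holds, and $v\in V$ is a $\delta_1$-cycle of degree $d-1$, then $\sigma(v)$ is homologous to $\lambda\cB v$ in $\cC(R(X))$.
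\end{proposition}

\begin{proof}
We may work over the prime field and then extend scalars. Consider $\cB|_V\in\Nat(\cC(R))_1$. Since $\cB$ kills commutators, Lemma \ref{lem:lie} shows that its boundary is $-\sum_{\ell\geq q}\cB\delta_\ell$. So $\cB|_V$ is a cycle modulo $F^q$.

By Lemma \ref{lem:nat}, the homology of $\Nat(F^\ell/F^{\ell+1})$ for $\ell\geq 1$ lies in degrees $1-\ell$ and $2-\ell$, and has dimension at most one in each. Only $\ell=1$ contributes to degree $1$. Hence
\[\dim H_1\Nat(\cC(R)/F^q)\leq1.\]
Both $\cB|_V$ and $\sigma$ are non-zero in this group. Indeed, for $X=\Delta^3/\partial\Delta^3$ we have $R=\kk[v]$ with $|v|=2$, and $F^q$ vanishes in degree $3$. The class of $\cB v$ is non-zero, and so is that of $\sigma(v)$, since $c$ has a retraction. It follows that
\[\sigma=\lambda\,\cB|_V+\partial\eta+\rho,\qquad\lambda\neq0,\quad\eta\in\Nat(\cC(R))_2,\quad\rho\in\Nat(F^q)_1.\]
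If $X$ is $r$-reduced, then $V$ lies in degrees $\geq r$ and $F^q$ lies in degrees $\geq rq$. For $d<rq$ we get $\rho(v)=0$, as required.

It remains to treat $r=2$, $p$ odd and $d=2p$. Let $X$ range over $2$-reduced simplicial sets. The boundary of $\rho$ is $\lambda\sum_{\ell\geq p}\cB\delta_\ell$, which vanishes on $V$ in degrees $\leq2p$. So $\rho$ induces a natural map
\[\rho_*\colon H_{2p}(X)\longrightarrow H_{2p}(F^p)=\big(H_2(V)^{\otimes p}\big)_{C_p}=\big(H_3(X)^{\otimes p}\big)_{C_p},\]
where the cyclic group $C_p$ acts by rotation. It suffices to show that $\rho_*=0$.

The target has a basis of cyclic words in a basis of $H_3(X)$. So its elements are separated by two kinds of functionals: the powers $y^{\otimes p}$, and the cyclic symmetrizations of $y_1\otimes\dots\otimes y_p$, for $y,y_m\in H^3(X)$. Composing them with $\rho_*$ gives natural classes $\theta(y)$ and $\theta(y_1,\dots,y_p)$ in $H^{2p}(X)$. By naturality, it is enough to show that these vanish for the fundamental classes of $K$ and $K^p$ respectively, where $K$ is the standard $2$-reduced model of $K(\FF_p,3)$.

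In degrees $\leq2p$, the algebra $H^*(K)$ agrees with $\Lambda(\iota)\otimes\FF_p[\beta\iota]$, where $|\iota|=3$ and $|\beta\iota|=4$. As $2p\equiv2\pmod4$, we get $H^{2p}(K)=0$. The class $\theta(\iota_1,\dots,\iota_p)$ vanishes when any one of its arguments does. It therefore lies in $\tilde H^*(K)^{\otimes p}$, which is zero below degree $3p$. Thus $\rho_*=0$.
\end{proof}

\begin{corollary}\label{cor:model}
The dg algebra $C_*(\Omega M;\kk)$ has a minimal model $R=(TH,\delta)$, with $H=s^{-1}\tilde H_*(M;\kk)$, in which $\delta$ is Lie and the class $z$ is a non-zero multiple of $\cB\omega$.
\end{corollary}

\begin{proof}
Let $X$ be the $r$-reduced Eilenberg subcomplex of the singular set of $M$. Split $V=H\oplus Y\oplus\delta_1Y$, with $H$ consisting of $\delta_1$-cycles and $\delta_1$ injective on $Y$. Then $H$, $Y$ and $\delta Y$ freely generate $R(X)$. Let $R=TH$ be the quotient by the dg ideal generated by $Y$ and $\delta Y$. Its differential has no linear part. The projection $R(X)\to R$ is a quasi-isomorphism on indecomposables. It is hence a quasi-isomorphism, because the length filtration is finite in each degree.

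Words of degree less than $rq$ have length less than $q$. By Lemma \ref{lem:lie}, all elements of $\delta V$ of degree less than $rq$ are Lie. Since $\delta y=\delta_1y+(\text{longer Lie elements})$ in these degrees, the new generators span the same Lie subalgebra there as the old ones. So the projection preserves Lie elements in these degrees. As $H$ lies in degrees $\leq d-1<rq$, the differential of $R$ is Lie.

The projection fixes $\omega\in H$, so Proposition \ref{prop:const} gives $z=\lambda\cB\omega$.
\end{proof}

\subsection{Uniqueness of Lie models}
Corollary \ref{cor:model} identifies $z$ in one model. To pass to any other we need a truncated form of the main theorem of \cite{CPRW}, and we adapt the proof given there.

\begin{proposition}\label{prop:rigid}
Let $V$ and $V'$ be concentrated in degrees $r,\dots,rq-1$. Let $\delta$ and $\delta'$ be Lie differentials on $TV$ and $TV'$ with no linear part. If $(TV,\delta)$ and $(TV',\delta')$ are isomorphic, then there is a Lie isomorphism between them.
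\end{proposition}

\begin{proof}
We may assume that $V=V'$ and that the given isomorphism $f$ has identity linear part. In degrees less than $rq$, the algebra $TV$ agrees with $T=TV/T^{\geq q}V$, so we may work in $T$. Let $\gl^j$ be the space of derivations of $T$ that raise length by at least $j$. Thus $\gl^{q-1}=0$. Since $(q-1)!$ is invertible, we can write $f=e^a$ with $a\in\gl^1$ of degree zero. Then $\delta'=e^a\delta e^{-a}$.

Make $TV$ a Hopf algebra with $V$ primitive. Let $m^{(j)}$ be the iterated product and $\bar\Delta^{(j)}$ the iterated reduced coproduct, and put
\[E=\sum_{j=1}^{q-1}\frac{(-1)^{j-1}}{j}\,m^{(j)}\bar\Delta^{(j)}.\]
In lengths less than $q$ this is the Eulerian idempotent, a projection onto the Lie elements \cite[Chapter 3]{Re}. A Lie derivation is also a coderivation, so it commutes with $E$. This applies to $\delta$, and to the commutator with any Lie element.

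For $x\in\gl^1$, let $\bar x$ be the Lie derivation with $\bar x(v)=E(x(v))$. Induction on the number of brackets gives $E(x(P))=\bar x(P)$ for every Lie element $P$. Consequently
\begin{equation}\label{eq:retract}
\overline{[x,\delta]}=[\bar x,\delta].
\end{equation}

Suppose that $\bar a\in\gl^j$. Replace $\delta$ by the Lie differential $e^{\bar a}\delta e^{-\bar a}$, and $e^a$ by $e^{a}e^{-\bar a}=e^{a'}$. Then $a'\equiv a-\bar a$ modulo $\gl^{j+1}$, so $\overline{a'}\in\gl^{j+1}$. After finitely many such steps we have conjugated $\delta$ by a Lie automorphism and arranged that $\bar a=0$.

We claim that the Lie derivation
\[y=\delta'-\delta=[a,\delta]+\tfrac12[a,[a,\delta]]+\cdots\]
is now zero. If not, let $m$ be maximal with $y\in\gl^m$. Then $y\equiv[a,\delta]$ modulo $\gl^{m+1}$. By \eqref{eq:retract}, we get $y=\bar y\equiv[\bar a,\delta]=0$ modulo $\gl^{m+1}$, a contradiction.
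\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) is contained in Corollary \ref{cor:model}. Let $R$ be the model constructed there, and let $R'$ be any model as in (1), with top generator $\omega'$. Minimal models are unique up to isomorphism, so Proposition \ref{prop:rigid} gives a Lie isomorphism $R\to R'$.

This isomorphism takes $\omega$ to a non-zero multiple of $\omega'$ plus a sum of commutators. It therefore takes $\cB\omega$ to a non-zero multiple of $\cB\omega'$. By Theorem \ref{thm:malm} and Corollary \ref{cor:model},
\[H_{*+d}(LM;\kk)\cong\BV(R,\cB\omega)\cong\BV(R',\cB\omega').\]
Theorem \ref{thm:hoch} identifies $HH^*(R')$ with the homology of the twisted convolution algebra. This proves (2).

If two manifolds satisfying \eqref{eq:range} have quasi-isomorphic loop space chain algebras, then a model as in (1) for either is also such a model for the other. Finally, for simply connected spaces of finite type, $C_*(\Omega M;\kk)$ and $C^*(M;\kk)$ determine each other by bar-cobar duality.
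\end{proof}

\section{Two case studies in string topology}
\subsection{Formal and highly connected manifolds}
For a formal manifold, the model in Theorem \ref{thm:B} can be read off from the cohomology ring.

\begin{corollary}
Suppose that $M$ satisfies \eqref{eq:range} and is formal over $\kk$. Let $R$ be the cobar construction on the coalgebra $H_*(M;\kk)$, with no higher operations. Then $H_{*+d}(LM;\kk)\cong\BV(R,\cB\omega)$. This applies to every $(n-1)$-connected closed manifold of dimension at most $3n-2$, with $n\geq2$, over any field of characteristic different from $2$ and $3$.
\end{corollary}

\begin{proof}
For $p\neq2$, the differential of $R$ is Lie because the coproduct is cocommutative. For $p=2$, it vanishes for degree reasons. The highly connected manifolds in question are formal over every field \cite{BB17}, and $3n-2<5(n-1)$.
\end{proof}

For these highly connected manifolds, the BV-operator was obtained in \cite{BB17} in characteristic zero only.

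\subsection{A pair of sphere bundles}
We now prove Theorem \ref{thm:C}. The two BV-algebras will be distinguished by whether the unit lies in the image of $\Delta$, that is, by the existence of a dilation in the sense of Seidel and Solomon \cite{SS}. Coefficients are in $\FF_p$ unless stated otherwise, and $P^1$ means $Sq^2$ when $p=2$. The class $\theta$ in the next proof comes from the work of B\"okstedt and Ottosen \cite{BO,Ot}.

\begin{lemma}\label{lem:dil}
Let $M$ be a closed oriented $(2p+1)$-manifold. If $c_*[M]\in\im\Delta$, then $P^1\colon H^3(M)\to H^{2p+1}(M)$ is zero.
\end{lemma}

\begin{proof}
The action $S^1\times LM\to LM$ pulls a class $x$ back to $1\times x+\alpha\times\Delta^*x$, where $\alpha$ generates $H^1(S^1)$. The operator $\Delta^*$ is dual to $\Delta$ up to sign, and it is a square-zero derivation. It commutes with $P^1$ by the Cartan formula. Also $c^*\Delta^*=0$, since constant loops are fixed.

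For $y\in H^3(M)$, let $x\in H^3(LM)$ be its pullback along evaluation. Put $u=\Delta^*x$ and
\[\theta=P^1x-xu^{p-1}.\]
Since $|u|=2$, we have $\Delta^*\theta=P^1u-u^p=0$. Moreover $c^*\theta=P^1y$. If $c_*[M]=\Delta b$, then $\langle P^1y,[M]\rangle=\pm\langle\Delta^*\theta,b\rangle=0$.
\end{proof}

For odd $p$, let $Q=\mathbb{H}\mathrm{P}^{(p-1)/2}$, and let $\xi$ be the rank $3$ adjoint bundle of the Hopf bundle $S^{2p+1}\to Q$. For $p=2$, let $Q=S^2$, and let $\xi$ be the sum of the complex Hopf line bundle and a trivial real line. Put
\[M=S(\xi\oplus\RR),\qquad N=Q\times S^3.\]
Both are simply connected closed manifolds of dimension $2p+1$, and they are $2$-connected for odd $p$. The bundle $M\to Q$ has a section at infinity. Collapsing it gives a map from $M$ to the Thom space $T$ of $\xi$.

\begin{proposition}
The dg algebras $C_*(\Omega M;\ZZ)$ and $C_*(\Omega N;\ZZ)$ are quasi-isomorphic.
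\end{proposition}

\begin{proof}
We use integer coefficients. Apart from the base point, $T$ has only odd-dimensional cells, and its bottom cell is the fiber $S^3$. So its Adams--Hilton model \cite{AH} is a tensor algebra on generators of even degree, with zero differential. This retracts onto the model $\ZZ[y_0]$ of the bottom cell. The map $M\to Q\times T$ therefore gives a morphism in the homotopy category of dg algebras,
\[f\colon C_*(\Omega M)\to C_*(\Omega Q)\otimes C_*(\Omega T)\to C_*(\Omega Q)\otimes\ZZ[y_0]\simeq C_*(\Omega N).\]

The section and the fiber inclusion, followed by loop multiplication, give a weak equivalence $\Omega Q\times\Omega S^3\to\Omega M$. Hence there is an additive isomorphism $H_*(\Omega Q)\otimes\ZZ[y_0]\to H_*(\Omega M)$. In $Q\times T$, the section becomes the inclusion of $Q$, and the fiber becomes the bottom cell of $T$. Since $f_*$ is multiplicative, its composite with this isomorphism is the identity. So $f$ is a quasi-isomorphism.
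\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
It remains to distinguish the BV-algebras. Apply Proposition \ref{prop:const} to $S^3$, with $r=2$ and $d=3<2p$. The model is $\FF_p[\omega]$ with zero differential, so $\omega$ is a cycle. Since $\cB$ corresponds to $\Delta$, we get $c_*[S^3]=\Delta b$ for some $b$. As $\Delta$ is a derivation for the cross product and kills $c_*[Q]$, we have $c_*[N]=\pm\Delta(c_*[Q]\times b)$. So the unit is in the image of $\Delta$ for $N$.

Let $y\in H^3(T)$ be the Thom class. For $p=2$, we have $Sq^2y=w_2(\xi)y\neq0$. For odd $p$, pull $\xi$ back along $\mathbb{C}\mathrm{P}^{p}\to Q$. It becomes $L^{\otimes2}\oplus\RR$, where $L$ is the Hopf line bundle. On the Thom class of this bundle, $P^1$ is multiplication by $(2c_1(L))^{p-1}$, which is non-zero. Thus $P^1y\neq0$ in both cases.

The map $M\to T$ is an isomorphism on $H^{2p+1}$. So $P^1\colon H^3(M)\to H^{2p+1}(M)$ is non-zero. By Lemma \ref{lem:dil}, the unit is not in the image of $\Delta$ for $M$.
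\end{proof}

\begin{remark}
The manifolds $M$ and $N$ have the same twisted convolution model, and hence the same loop product. For $p=2$ and $p=3$, the manifold $N$ is $S^2\times S^3$ and $S^4\times S^3$ respectively, so both manifolds are formal and coformal. Thus even the hypotheses of \cite{BB17,BB20} do not suffice to recover the BV-operator from the model.
\end{remark}

\begin{thebibliography}{CPRW}
\bibitem[AH]{AH} J.~F. Adams and P.~J. Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956).
\bibitem[Am]{Am} L.~Amorim, \emph{Tensor product of filtered $A_\infty$-algebras}, J. Pure Appl. Algebra 220 (2016).
\bibitem[An]{An} D.~Anick, \emph{Hopf algebras up to homotopy}, J. Amer. Math. Soc. 2 (1989).
\bibitem[BB17]{BB17} A.~Berglund and K.~B\"orjeson, \emph{Free loop space homology of highly connected manifolds}, Forum Math. 29 (2017).
\bibitem[BB20]{BB20} A.~Berglund and K.~B\"orjeson, \emph{Koszul $A_\infty$-algebras and free loop space homology}, Proc. Edinb. Math. Soc. 63 (2020); arXiv:1711.06496.
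\bibitem[BO]{BO} M.~B\"okstedt and I.~Ottosen, \emph{Homotopy orbits of free loop spaces}, Fund. Math. 162 (1999).
\bibitem[BG]{BG} B.~Briggs and V.~G\'elinas, \emph{The $A_\infty$-centre of the Yoneda algebra and the characteristic action of Hochschild cohomology on the derived category}, arXiv:1702.00721.
\bibitem[CPRW]{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, Acta Math. 233 (2024).
\bibitem[CS]{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.
\bibitem[CHL]{CHL} J.~Chuang, J.~Holstein and A.~Lazarev, \emph{Homotopy theory of monoids and derived localization}, J. Homotopy Relat. Struct. 16 (2021).
\bibitem[FT]{FT} Y.~F\'elix and J.-C. Thomas, \emph{Rational BV-algebra in string topology}, Bull. Soc. Math. France 136 (2008).
\bibitem[Go]{Go} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985).
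\bibitem[GLS]{GLS} V.~K.~A.~M. Gugenheim, L.~Lambe and J.~Stasheff, \emph{Perturbation theory in differential homological algebra II}, Illinois J. Math. 35 (1991).
\bibitem[He]{He} E.~Herscovich, \emph{Hochschild (co)homology and Koszul duality}, arXiv:1405.2247.
\bibitem[HT]{HT} K.~Hess and A.~Tonks, \emph{The loop group and the cobar construction}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem[HS]{HS} V.~Hinich and V.~Schechtman, \emph{On homotopy limit of homotopy algebras}, in Lecture Notes in Math. 1289, Springer, 1987.
\bibitem[LM]{LM} G.~Laplante-Anfossi and T.~Mazuir, \emph{The diagonal of the multiplihedra and the tensor product of $A_\infty$-morphisms}, arXiv:2206.05566.
\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, Springer, 1992.
\bibitem[Ma]{Ma} E.~Malm, \emph{String topology and the based loop space}, arXiv:1103.6198.
\bibitem[Me]{Me} L.~Menichi, \emph{String topology for spheres}, Comment. Math. Helv. 84 (2009).
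\bibitem[Mu]{Mu} Mukilraj K, \emph{BV rigidity in the string topology of compact Lie groups}, arXiv:2610.04164.
\bibitem[Ne]{Ne} C.~Negron, \emph{The cup product on Hochschild cohomology via twisting cochains and applications to Koszul rings}, J. Pure Appl. Algebra 221 (2017).
\bibitem[Ot]{Ot} I.~Ottosen, \emph{On the Borel cohomology of free loop spaces}, Math. Scand. 93 (2003).
\bibitem[PT]{PT} K.~Poirier and T.~Tradler, \emph{A note on the string topology BV-algebra for $S^2$ with $\ZZ_2$ coefficients}, arXiv:2301.05381.
\bibitem[Re]{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem[RT]{RT} M.~Rivera and A.~Takeda, \emph{String topology via the coHochschild complex and local intersections}, arXiv:2508.15684.
\bibitem[SS]{SS} P.~Seidel and J.~Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. 22 (2012).
\bibitem[Vi]{Vi} M.~Vigu\'e-Poirrier, \emph{Homologie de Hochschild et homologie cyclique des alg\`ebres diff\'erentielles gradu\'ees}, Ast\'erisque 191 (1990).
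\end{thebibliography}

\end{document}
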